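\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\begin{center}
{\LARGE High field limit of the Boltzmann--Poisson system with Pauli exclusion, beyond shocks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We justify the high field limit of the semiconductor Boltzmann equation on the Brillouin zone, with Pauli exclusion and a self-consistent electric field. Earlier theorems for this collision operator require a prescribed field. In every dimension, for all times and for all initial data allowed by the exclusion principle, we prove that the solutions converge strongly, along subsequences, to a field dependent equilibrium. Its density is an entropy solution of a scalar conservation law coupled to the Poisson equation. The whole family converges at an algebraic rate under a regularity condition on the limit which allows shocks. In dimension one, for data of bounded variation, this condition always holds and the rate is $\eps^{1/4}$.

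\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

We are concerned with the limit $\eps\to0$ in the Boltzmann--Poisson system
\begin{equation}\label{kin}
\left\{
\begin{array}{ll}
\displaystyle \partial_tf_\eps+v(k)\cdot\nabla_xf_\eps+\frac1\eps E_\eps\cdot\nabla_kf_\eps=\frac1\eps Q(f_\eps)&\text{in }(0,\infty)\times\T^d\times B,\\[6pt]
\displaystyle E_\eps=\mathcal E[\rho_\eps],\qquad\rho_\eps=\int_Bf_\eps\,dk,\qquad f_\eps|_{t=0}=f^{in},
\end{array}\right.
\end{equation}
where the field and the collision operator are
\begin{align}
\mathcal E[\rho]&=E^{ext}+\lambda\nabla\Delta^{-1}(\rho-N),\nonumber\\
Q(f)(k)&=\int_B\Big[\sigma(k',k)f(k')\big(1-f(k)\big)-\sigma(k,k')f(k)\big(1-f(k')\big)\Big]dk'.\label{Q}
\end{align}
Here $f_\eps(t,x,k)\in[0,1]$ is the occupation number of the electrons in a crystal. The wave vector $k$ lies in the Brillouin zone $B$, $v(k)$ is the band velocity and $N$ is the doping profile (see \cite{MRS}). The factors $1-f$ express Pauli's exclusion principle. The scaling describes a field strong enough to balance the collisions.

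Formally, $f_\eps$ approaches $F(k,\rho,E)$, where $F(\cdot,r,E)$ solves
\begin{equation}\label{F}
E\cdot\nabla_kF=Q(F),\qquad 0\le F\le1,\qquad\int_BF\,dk=r.
\end{equation}
Conservation of charge then leads to
\begin{equation}\label{lim}
\partial_t\rho+\dv_xj(\rho,E)=0,\qquad E=\mathcal E[\rho],\qquad j(r,E)=\int_Bv(k)F(k,r,E)\,dk .
\end{equation}
When $v$ is the gradient of a band energy, $j(0,E)=j(1,E)=0$. The flux is then nonlinear in $\rho$ unless it vanishes, and shocks must be expected.

\medskip

For a \emph{prescribed} field this limit has a long history. Poupaud \cite{Po92} treated the linear collision operator. For the operator \eqref{Q}, Ben Abdallah and Chaker \cite{BC} constructed $F$ and proved convergence as long as the limit is smooth. Ben Abdallah, Chaker and Schmeiser \cite{BCS} went past the formation of shocks for a constant field.

For a \emph{self-consistent} field, high field models were derived for relaxation operators by Cercignani, Gamba and Levermore \cite{CGL} and, for superlattices, by Bonilla, Escobedo and Perales \cite{BEP}. Convergence theorems are available for the Fokker--Planck operator \cite{NPS,GNPS}, where the momentum equation identifies the current as $\rho E$. The operator \eqref{Q} has no such closed moment equation. To our knowledge the self-consistent limit has remained open for it, even for smooth solutions; see \cite[Section 2.2]{ZJ} for a recent account. We establish this limit here, globally in time and for arbitrary data.

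\medskip

Our starting point is the idea of Aceves-S\'anchez and Mellet \cite{AM}, who studied a linear equation with a heavy tailed equilibrium and a given Lipschitz field. They use the coercivity of the whole operator $E\cdot\nabla-Q$ around its own equilibrium, and evaluate that equilibrium at the actual field $E(t,x)$. The singular terms then have a sign, and the only price is the nonsingular term $\partial_EF\cdot(\partial_t+v\cdot\nabla_x)E$. We use a nonlinear $L^1$ version of this argument. The price is then paid in $L^1$, so it is affordable for the self-consistent field, which has no uniform Lipschitz bound. As in \cite{PT,BCS}, comparison with the family of equilibria also yields entropy inequalities.

The main difficulty is the strong compactness of $\rho_\eps$. For macroscopic equations with a Coulomb field and a flux of the form $g(\rho)E$, compactness was proved by Perthame and Dalibard \cite{PD}, Ben Belgacem and Jabin \cite{BJ}, and Chodron de Courcel and Elbar \cite{CE}. In that case the entropy inequalities involve the derivatives of $E$ only through $\dv E$, which is essentially a local function of $\rho$. For \eqref{lim} they involve the full matrix $\nabla E$. This is a singular integral of $\rho$, and such operators are unbounded on $L^1$. We show that, because $0\le\rho\le1$, the loss in a doubling of variables is only logarithmic, so that Osgood's lemma closes the estimate. The doubling with error terms follows \cite{Kr,Ku,BP}, and the logarithmic interpolation is that of Yudovich \cite{Yu}. No genuine nonlinearity of the flux is needed.

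\subsection{Assumptions}

Let $d\ge1$ and $\T^d=\R^d/\mathbb Z^d$. The zone $B$ is the quotient of $\R^d$ by a lattice, and $dk$ has total mass one. We denote by $\Delta^{-1}g$ the solution with mean zero of $\Delta u=g-\int g$ on $\T^d$. The coefficients satisfy
\begin{equation}\label{H1}
v\in W^{1,\infty}(B),\quad E^{ext}\in W^{2,\infty}((0,\infty)\times\T^d),\quad N\in L^\infty(\T^d),\quad\lambda\in\R .
\end{equation}
Thus the coupling may have any size and either sign. On the cross section we impose
\begin{equation}\label{H2}
\sigma\in W^{2,\infty}(B\times B),\qquad0<\sigma_1\le\sigma\le\sigma_2 ,
\end{equation}
and we do not need detailed balance. The initial datum is any measurable function with
\begin{equation}\label{H3}
0\le f^{in}\le1 ,
\end{equation}
and we set $\rho^{in}=\int f^{in}dk$.

\subsection{Main results}

For $0<\eps\le1$, let $f_\eps\in C([0,\infty);L^1(\T^d\times B))$ be any solution of \eqref{kin} in the sense of distributions with $0\le f_\eps\le1$. Existence for fixed $\eps$ is standard (see \cite{Po90} and Remark \ref{rem:ex}). The function $F$ is constructed in Theorem \ref{thm:F}, and we abbreviate $F[r,E]=F(\cdot,r,E)$. With the convention $\sgn0=0$, put
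$$q(\rho,r,E)=\sgn(\rho-r)\big(j(\rho,E)-j(r,E)\big).$$

\begin{defin}\label{def:ent}
An entropy solution of \eqref{lim} on $[0,T]$ is a function $\rho\in C([0,T];L^1(\T^d))$ with $0\le\rho\le1$ and $\rho(0)=\rho^{in}$ such that, for $E=\mathcal E[\rho]$ and every constant $r\in[0,1]$,
\begin{equation}\label{ent}
\partial_t|\rho-r|+\dv_xq(\rho,r,E)+\sgn(\rho-r)\dv_x[j(r,E)]\le0\quad\text{in }\mathcal D'((0,T)\times\T^d).
\end{equation}
\end{defin}

The choices $r=0$ and $r=1$ show that $\rho$ is a weak solution of \eqref{lim}.

\begin{theorem}\label{thm:1}
Assume \eqref{H1}--\eqref{H3}. Every sequence $\eps\to0$ has a subsequence along which, for all $0<t_0<T$ and $1\le p<\infty$,
\begin{align*}
\rho_\eps&\to\rho&&\text{in }C([0,T];L^p(\T^d)),\\
E_\eps&\to E=\mathcal E[\rho]&&\text{in }C([0,T];W^{1,p}(\T^d)),\\
f_\eps&\to F[\rho,E]&&\text{in }C([t_0,T];L^p(\T^d\times B)),
\end{align*}
where $\rho$ is an entropy solution of \eqref{lim} on $[0,T]$.
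\end{theorem}

The restriction $t_0>0$ accounts for the initial layer. The second result identifies the limit of the whole family and gives a rate.

\begin{theorem}\label{thm:2}
Assume in addition that $N\in BV(\T^d)$, that $\nabla_xf^{in}$ is a finite measure and that $\nabla_kf^{in}\in L^\infty$.

\noindent(i) Let $\bar\rho$ be an entropy solution on $[0,T]$ with $\bar\rho(t)\in BV$ and
\begin{equation}\label{morrey}
|\nabla\bar\rho(t)|\big(\{y:|y-x|<\ell\}\big)\le A\,\ell^{d-1}\quad\text{for all }t\in[0,T],\ x\in\T^d,\ 0<\ell\le1 .
\end{equation}
Then $\bar\rho$ is the only entropy solution on $[0,T]$. With $\bar E=\mathcal E[\bar\rho]$, there is a constant $C$ such that for $t\in[0,T]$ and $0<\eps\le1$,
$$
\|\rho_\eps(t)-\bar\rho(t)\|_{L^1}\le C\eps^{\gamma(t)/4},\qquad
\|f_\eps(t)-F[\bar\rho,\bar E](t)\|_{L^1}\le C\eps^{\gamma(t)/4}+e^{-\sigma_1t/\eps},
$$
where $\gamma(t)=e^{-Ct}$ if $d\ge2$ and $\gamma(t)=1$ if $d=1$.

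\noindent(ii) If $d=1$, such a solution exists for every $T$.
\end{theorem}

Condition \eqref{morrey} holds if $\bar\rho(t)$ is piecewise Lipschitz, with jumps across finitely many Lipschitz hypersurfaces, uniformly in $t$. For comparison, the weak--strong uniqueness principle of \cite{CE}, for the flux $\rho^mE$, requires a continuous solution when $d\ge2$. The $BV$ theory of \cite{CdC}, for fluxes $g(\rho)E$, covers the Coulomb kernel only when $d=1$.

\begin{remark}
For $d\ge2$ we do not claim uniqueness of entropy solutions without \eqref{morrey}, which is why Theorem \ref{thm:1} involves subsequences. Nor do we claim that the rates are optimal. The bound $\rho_\eps\le1$ is essential to the proof, so the parabolic band approximation, in which $B$ is replaced by $\R^d$, is not covered.
\end{remark}

\subsection{Notations and organization of the paper}

We write $\|\cdot\|_p$ for the $L^p$ norm in the variables that are not displayed. The letter $C$ denotes constants that depend only on $d$, $B$ and the quantities in \eqref{H1}--\eqref{H2}, while $C_T$ may also depend on $T$. For $s\ge0$ and for a function $Z$ on a probability space, we set
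$$
\begin{array}{lll}
\omega(s)=s\log(e+1/s),&\quad\|Z\|_*=\sup_{p\ge2}\|Z\|_p/p&\quad\text{if }d\ge2,\\[3pt]
\omega(s)=s,&\quad\|Z\|_*=\|Z\|_\infty&\quad\text{if }d=1 .
\end{array}
$$
The function $\omega$ is increasing and concave, with $\omega(0)=0$ and $\omega(s)\ge s$.

Section 2 deals with the equilibrium $F$. Section 3 compares $f_\eps$ with equilibria evaluated at the field $E_\eps$. Section 4 contains the doubling of variables and the proof of Theorem \ref{thm:1}. The same estimate gives Theorem \ref{thm:2} in Section 5.

\section{The high field equilibrium $F$}

In this section $E\in\R^d$ is a constant vector, and $X$ is the set of measurable functions $B\to[0,1]$ with the $L^1$ distance. A kernel $w$ is called admissible if $\sigma_1\le w\le\sigma_2$, and we then put
$$L_wh(k)=\int_B\big[w(k',k)h(k')-w(k,k')h(k)\big]dk' .$$
The coercivity that we need is an inequality of Doeblin type.

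\begin{lemma}\label{lem:coer}
For $f,g\in X$ there is an admissible $w$ such that $Q(f)-Q(g)=L_w(f-g)$. The differential of $Q$ at $g\in X$ is also of the form $L_w$. For every admissible $w$ and $h\in L^1(B)$,
\begin{equation}\label{coer}
-\int_B\sgn(h)\,L_wh\,dk\ \ge\ \sigma_1\Big(\|h\|_1-\Big|\int_Bh\,dk\Big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The differential of $Q$ at $\theta\in X$ is $L_w$ with
$$w(k',k)=\sigma(k',k)(1-\theta(k))+\sigma(k,k')\theta(k),$$
which is admissible. Since $Q$ is quadratic, $\theta=(f+g)/2$ gives the first claim. The left side of \eqref{coer} equals
$$\iint w(k',k)\big(|h(k')|-\sgn(h(k))\,h(k')\big)\,dk\,dk' .$$
The bracket is nonnegative, so we may replace $w$ by $\sigma_1$, and \eqref{coer} follows.
\end{proof}

As $E\cdot\nabla_k|h|$ has integral zero, $E\cdot\nabla_k-L_w$ is coercive in the same sense, whatever the size of $E$. We deduce the following properties of $F$. Existence and differentiability go back to \cite{BC}; we give a proof because we need pointwise bounds.

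\begin{theorem}\label{thm:F}
(i) For $r\in[0,1]$ and $E\in\R^d$, problem \eqref{F} has a unique solution.

\noindent(ii) $F\in W^{2,\infty}(B\times(0,1)\times\R^d)$.

\noindent(iii) $\partial_rF\ge\sigma_1/\sigma_2$.
\end{theorem}

By (ii), $j\in W^{2,\infty}((0,1)\times\R^d)$. We fix an extension $j\in W^{2,\infty}(\R\times\R^d)$ and use it to define $q$ for all real arguments.

\subsection{Existence of $F$: Theorem \ref{thm:F} (i)}

Consider the space homogeneous problem
\begin{equation}\label{hom}
\partial_\tau g+E\cdot\nabla_kg=Q(g),\qquad g(0)=g_0\in X .
\end{equation}
For $a\in\R^d$, let $Q_a$ be the operator with cross section $\sigma(\cdot+a,\cdot+a)$. In terms of $\tilde g(\tau,k)=g(\tau,k+a+\tau E)$, \eqref{hom} is the differential equation
\begin{equation}\label{ode}
\partial_\tau\tilde g=Q_{a+\tau E}(\tilde g),\qquad\tilde g(0)=g_0(\cdot+a),
\end{equation}
in $L^\infty(B)$. For $g\in X$ we have $Q(g)=c_+(1-g)-c_-g$, where the integrals $c_\pm$ are nonnegative. Picard's iteration, with $c_\pm$ computed from the previous iterate, therefore stays in $X$. So \eqref{hom} defines a semigroup $S^E_\tau$ on $X$, which preserves the mass.

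By Lemma \ref{lem:coer}, $S_\tau^E$ is nonexpansive, and it contracts the complete metric space $\{g\in X:\int g=r\}$ by the factor $e^{-\sigma_1\tau}$. These commuting contractions have a unique common fixed point $F[r,E]$. This proves (i), together with
\begin{equation}\label{decay}
\|S^E_\tau g_0-F[r,E]\|_1\le e^{-\sigma_1\tau},\qquad r=\int_Bg_0\,dk .
\end{equation}

\subsection{Regularity of $F$: Theorem \ref{thm:F} (ii)}

In view of \eqref{decay}, (ii) follows by letting $\tau\to\infty$ in part (b) of the next lemma.

\begin{lemma}\label{lem:reg}
The following bounds hold uniformly in $\tau\ge0$ and $E\in\R^d$.

\noindent(a) If $g_0\in X\cap C^1(B)$, then $|\nabla_{k,E}S_\tau^Eg_0|\le C(1+\|\nabla g_0\|_\infty)$.

\noindent(b) If $g_0\equiv r\in(0,1)$, the derivatives of order at most two of $S_\tau^Eg_0$ with respect to $(k,r,E)$ are bounded by $C$.
\end{lemma}

\begin{proof}
Let $h$ be a continuous solution of
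\begin{equation}\label{lin}
\partial_\tau h+E\cdot\nabla_kh-L_{w(\tau)}h=R,
\end{equation}
with $w(\tau)$ admissible and $\int h\,dk$ independent of $\tau$. By \eqref{coer},
$$\|h(\tau)\|_1\le\|h(0)\|_1+\sigma_1^{-1}\|R\|_\infty .$$
Along the lines $k+\tau E$, $h$ is damped at rate at least $\sigma_1$, and its source is bounded by $\sigma_2\|h(\tau)\|_1+\|R\|_\infty$. Hence
\begin{equation}\label{linest}
\|h(\tau)\|_\infty\le C\big(\|h(0)\|_\infty+\|R\|_\infty\big).
\end{equation}

By mollification we may assume that $\sigma$ is smooth. Viewing \eqref{ode} as an equation in $C(B)$ with parameters, we see that the derivatives of $g=S^E_\tau g_0$ in the statement exist and are continuous. Each of them solves an equation \eqref{lin}, and its integral over $B$ is constant by conservation of mass.

For $h=\partial_{k_i}g$, $R$ is the expression \eqref{Q} with $\sigma$ replaced by $(\partial_{k_i}+\partial_{k_i'})\sigma$, so it is bounded. For $h=\partial_rg$ we have $R=0$, and for $h=\partial_{E_i}g$ we have $R=-\partial_{k_i}g$. Thus \eqref{linest} bounds all first derivatives.

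For a second derivative $h$, the source $R$ has two kinds of terms. The first kind is controlled by $\|\sigma\|_{W^{2,\infty}}$ and the first derivatives of $g$. The second kind is obtained from $-h$ by replacing one $\partial_{E_i}$ by $\partial_{k_i}$. We conclude from \eqref{linest} by induction on the number of $E$ derivatives.
\end{proof}

\subsection{Monotonicity of $F$: Theorem \ref{thm:F} (iii)}

For $r>r'$, the function $h=F[r,E]-F[r',E]$ solves $E\cdot\nabla_kh=L_wh$. By \eqref{coer}, $\|h\|_1\le\int h=r-r'$, so $h\ge0$. At a minimum point of $h$ we have $L_wh=0$, whence $\sigma_2\min h\ge\sigma_1(r-r')$. This proves (iii). In particular,
\begin{equation}\label{mono}
\int_B\big|F[r,E]-F[r',E]\big|\,dk=|r-r'|,\qquad\int_Bv\,\big|F[r,E]-F[r',E]\big|\,dk=q(r,r',E).
\end{equation}

\section{A priori estimates}

We begin with the field. The operator $\nabla\Delta^{-1}$ has an integrable kernel, so it is bounded on $L^1$ and on $L^\infty$. The Calder\'on--Zygmund inequality \cite{St} reads $\|\nabla^2\Delta^{-1}g\|_p\le Cp\|g\|_p$ for $p\ge2$. When $d=1$ we simply have $\nabla^2\Delta^{-1}g=g-\int g$. In all cases,
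\begin{equation}\label{CZ}
\|\nabla^2\Delta^{-1}g\|_*\le C\|g\|_\infty .
\end{equation}

\begin{lemma}\label{lem:field}
(i) On a probability space, if $|g|\le M$ then $\|gZ\|_1\le C_M\|Z\|_*\,\omega(\|g\|_1)$.

\noindent(ii) On $\T^d$, if $|g|\le M$ then $\|\nabla\Delta^{-1}g\|_{W^{1,1}}\le C_M\,\omega(\|g\|_1)$.

\noindent(iii) Suppose that
\begin{equation}\label{cont}
0\le\rho\le1\quad\text{and}\quad\partial_t\rho+\dv J=0\ \text{ for some $J$ with }|J|\le\|v\|_\infty .
\end{equation}
Then $E=\mathcal E[\rho]$ satisfies, for almost every $t$,
\begin{equation}\label{Ebd}
\|E(t)\|_\infty+\|\nabla_{t,x}E(t)\|_*\le C .
\end{equation}
\end{lemma}

\begin{proof}
Part (i) is trivial if $d=1$. Otherwise let $s=\|g\|_1>0$. H\"older's inequality gives $\|gZ\|_1\le p\|Z\|_*M^{1/p}s^{1-1/p}$. We take $p=2\log(e+1/s)$, for which $s^{-1/p}\le\sqrt e$. Part (ii) follows from (i) and \eqref{CZ} by duality. Part (iii) follows from \eqref{CZ} and the identity $\partial_tE=\partial_tE^{ext}-\lambda\nabla\Delta^{-1}\dv J$.
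\end{proof}

Condition \eqref{cont} holds for $\rho_\eps$, with $J_\eps=\int vf_\eps\,dk$, and for every entropy solution.

\begin{remark}\label{rem:ex}
The fields satisfying \eqref{Ebd} form a compact convex subset of $C([0,T]\times\T^d)$. For each of them, the kinetic equation is solved along the flow of \cite{DL} by the iteration used for \eqref{hom}, and the solution depends continuously on the field. By Lemma \ref{lem:field} (iii), Schauder's theorem then provides a solution of \eqref{kin}.
\end{remark}

Let $D=\partial_t+v\cdot\nabla_x$. For a function $g(t,x,k)$ of class $W^{1,1}$ with values in $[0,1]$, define the residual
$$\mathcal Rg=Dg+\eps^{-1}\big(E_\eps\cdot\nabla_kg-Q(g)\big).$$
The difference $h=f_\eps-g$ solves $Dh+\eps^{-1}(E_\eps\cdot\nabla_kh-L_wh)=-\mathcal Rg$. The vector field $(v,E_\eps/\eps)$ is divergence free and belongs to $L^\infty_tW^{1,1}_{x,k}$, and $h$ is bounded. By the renormalization theorem of DiPerna and Lions \cite{DL} we may therefore multiply this equation by $\sgn h$. With \eqref{coer} we obtain
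\begin{equation}\label{basic}
\partial_t\!\int|h|\,dk+\dv_x\!\int v|h|\,dk+\frac{\sigma_1}\eps\Big(\int|h|\,dk-\Big|\int h\,dk\Big|\Big)\le-\int\sgn(h)\,\mathcal Rg\,dk .
\end{equation}
We always build $g$ from the field $E_\eps$ itself, so that $\mathcal Rg$ contains no singular term. Set
$$G_\eps(t,x)=\int_B\big|f_\eps-F[\rho_\eps,E_\eps]\big|\,dk .$$

\begin{proposition}\label{prop:ap}
(i) $\|G_\eps\|_{L^2((0,T)\times\T^d)}\le C_T\sqrt\eps$.

\noindent(ii) For $u\in C^1(\T^d;[0,1])$ and $0\le s\le t$,
$$\|f_\eps(t)-F[u,E_\eps(t)]\|_1\le\|f_\eps(s)-F[u,E_\eps(s)]\|_1+C(t-s)(1+\|\nabla u\|_1).$$
(iii) There is a nondecreasing function $m$, independent of $\eps$, with $m(0+)=0$ and
$$\|\rho_\eps(t)-\rho^{in}\|_1\le m(t),\qquad\|f_\eps(t)-F[\rho^{in},E_\eps(t)]\|_1\le m(t)+e^{-\sigma_1t/\eps}.$$
Under the hypotheses of Theorem \ref{thm:2} on $f^{in}$, $m(t)/t$ is bounded.
\end{proposition}

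\begin{proof}
For $g=F[u,E_\eps]$ we have $\mathcal Rg=\partial_rF\,v\cdot\nabla u+\partial_EF\cdot DE_\eps$. Theorem \ref{thm:F} and \eqref{Ebd} give $\|\mathcal Rg(t)\|_1\le C(1+\|\nabla u\|_1)$. Integrating \eqref{basic} proves (ii).

For a constant $u=r$ we keep the dissipation and find
$$\int_0^T\!\!\int H_r\,dx\,dt\le C_T\,\eps,\qquad H_r=\int\big|f_\eps-F[r,E_\eps]\big|\,dk-|\rho_\eps-r|\ge0 .$$
By \eqref{mono}, $H_r\ge G_\eps-2|\rho_\eps-r|$. Since $G_\eps\le1$, one of the two intervals of length $G_\eps/2$ with endpoint $\rho_\eps$ lies in $[0,1]$. Hence $\int_0^1H_r\,dr\ge G_\eps^2/4$, and (i) follows.

For (iii), let $g_0\in C^1(\T^d\times B;[0,1])$ and $\Gamma(\tau,x,\cdot,E)=S_\tau^Eg_0(x,\cdot)$. By \eqref{ode}, $\Gamma$ is of class $C^1$. We take $g=\Gamma(t/\eps,x,k,E_\eps(t,x))$, so that
$$\mathcal Rg=v\cdot\nabla_x\Gamma+\partial_E\Gamma\cdot DE_\eps .$$
Nonexpansiveness gives $\int|\partial_{x_i}\Gamma|\,dk\le\int|\partial_{x_i}g_0|\,dk$, and Lemma \ref{lem:reg} (a) bounds $\partial_E\Gamma$. Thus
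$$\|\mathcal Rg(t)\|_1\le\Lambda(g_0):=C\big(1+\|\nabla_xg_0\|_1+\|\nabla_kg_0\|_\infty\big),$$
and \eqref{basic} yields $\|f_\eps(t)-g(t)\|_1\le\|f^{in}-g_0\|_1+t\Lambda(g_0)$. Moreover $\int g\,dk=\int g_0\,dk$. By \eqref{decay} and \eqref{mono}, both inequalities in (iii) hold with
$$m(t)=\inf_{g_0}\big\{2\|f^{in}-g_0\|_1+t\Lambda(g_0)\big\}.$$
The stated properties of $m$ follow by taking for $g_0$ mollifications of $f^{in}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

We first show that $\rho_\eps$ satisfies \eqref{ent} up to a small error. Given a field $E$, we write
$$b(t,x,r)=\dv_x[j(r,E(t,x))]=\sum_{i,l}\partial_{E_l}j_i(r,E)\,\partial_{x_i}E_l .$$

\begin{defin}
A function $\rho\in C([0,T];L^1(\T^d))$ satisfying \eqref{cont} is an approximate solution with defect $a$ if there are nonnegative Borel functions $\alpha(t,x)$ and $\beta(t,x,r)$ with
$$\|\alpha\|_{L^1((0,T)\times\T^d)}+\|\beta\|_{L^1((0,T)\times\T^d\times\R)}\le a$$
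such that, for $E=\mathcal E[\rho]$, all $r\in\R$ and all $0\le\varphi\in C^1_c((0,T)\times\T^d)$,
\begin{multline}\label{app}
\iint\Big[|\rho-r|\,\partial_t\varphi+q(\rho,r,E)\cdot\nabla_x\varphi-\sgn(\rho-r)\,b(t,x,r)\,\varphi\Big]dx\,dt\\
\ge-\iint\Big[\alpha\,|\nabla_{t,x}\varphi|+\beta(t,x,r)\,\varphi\Big]dx\,dt .
\end{multline}
\end{defin}

\begin{lemma}\label{lem:app}
Entropy solutions have defect $0$, and $\rho_\eps$ has defect $C_T\sqrt\eps$.
\end{lemma}

\begin{proof}
If $r\notin[0,1]$, the sign of $\rho-r$ is constant, and the left side of \eqref{app} is $\pm\iint[\rho\,\partial_t\varphi+j(\rho,E)\cdot\nabla\varphi]$. This vanishes for an entropy solution, which proves the first claim. For $\rho_\eps$ it is bounded in absolute value by $C\iint G_\eps|\nabla\varphi|$, because $|J_\eps-j(\rho_\eps,E_\eps)|\le CG_\eps$.

For $r\in[0,1]$ we apply \eqref{basic} to $g=F_r:=F[r,E_\eps]$ and drop the dissipation. By \eqref{mono},
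$$\Big|\int|f_\eps-F_r|\,dk-|\rho_\eps-r|\Big|+\Big|\int v|f_\eps-F_r|\,dk-q(\rho_\eps,r,E_\eps)\Big|\le CG_\eps .$$
Also $\mathcal RF_r=DF_r$ satisfies $|DF_r|\le C|\nabla_{t,x}E_\eps|$ and $\int DF_r\,dk=b(t,x,r)$. Since $\sgn(\rho_\eps-r)=\sgn(F_{\rho_\eps}-F_r)$, we obtain \eqref{app} with $\alpha=CG_\eps$ and
$$\beta=C\,\mathbf 1_{[0,1]}(r)\,|\nabla_{t,x}E_\eps|\int_B\big|\sgn(f_\eps-F_r)-\sgn(F_{\rho_\eps}-F_r)\big|\,dk .$$
For fixed $(t,x,k)$, the two signs differ only if $F_r$ lies between $f_\eps$ and $F_{\rho_\eps}$. By Theorem \ref{thm:F} (iii), the set of such $r$ has measure at most $C|f_\eps-F_{\rho_\eps}|$. Hence $\int\beta\,dr\le C|\nabla_{t,x}E_\eps|\,G_\eps$. We conclude by the Cauchy--Schwarz inequality, \eqref{Ebd} and Proposition \ref{prop:ap} (i).
\end{proof}

Next we compare two approximate solutions $\rho,\bar\rho$, with fields $E,\bar E$, at a scale $0<\delta\le\min(1,T)$. Fix probability densities $\zeta\in C_c^\infty(0,1)$ and $K(z)=c\,(1+|z|^2)^{-(d+2)/2}$ on $\R^d$. The latter satisfies
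\begin{equation}\label{K}
(1+|z|)\,|\nabla K(z)|\le CK(z),\qquad\int|z|K(z)\,dz<\infty .
\end{equation}
Let $\zeta_\delta=\delta^{-1}\zeta(\cdot/\delta)$, and let $K_\delta$ be the periodization of $\delta^{-d}K(\cdot/\delta)$. For $0\le t\le T-\delta$, we denote by $\av{\cdot}_t$ the integral with respect to the probability measure
$$\delta^{-1}\zeta(\tau_1)\zeta(\tau_2)K(z)\,d\tau_1\,d\tau_2\,dz\,d\xi\,dx\quad\text{on }(0,1)^2\times\R^d\times(0,\delta)\times\T^d ,$$
with the abbreviations $t_i=t+\delta\tau_i$ and $y=x-\delta z$. A subscript $1$ on a density or a field means evaluation at $(t_1,x)$, and a subscript $2$ means evaluation at $(t_2,y)$. Define
\begin{align*}
V(t)&=\av{|\rho_1-\bar\rho_2|}_t,\\
Y(t)&=V(t)+\delta+\av{|N(x)-N(y)|}_t,\\
\Pi(t)&=\Big\langle\frac{\nabla K(z)}{\delta K(z)}\cdot\big[q(\rho_1,\bar\rho_2+\xi,E_1)-q(\rho_1,\bar\rho_2+\xi,\bar E_1)\big]\Big\rangle_t .
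\end{align*}
Observe that $\Pi=0$ when $\bar\rho=\rho$. The central estimate of the paper is the following.

\begin{proposition}\label{prop:dbl}
If $\rho,\bar\rho$ have defects $a,\bar a$, then for $0\le t\le T-\delta$,
\begin{equation}\label{dbl}
Y(t)\le C\Big(Y(0)+\frac{a+\bar a}\delta\Big)+\int_0^t\big[C\omega(Y(s))+\Pi(s)\big]ds .
\end{equation}
If moreover $\Pi\le C_1\omega(Y)$, then, with constants depending also on $C_1$,
\begin{equation}\label{osg}
V(t)\le C_T\Big(Y(0)+\frac{a+\bar a}\delta\Big)^{\gamma(t)},
\end{equation}
where $\gamma(t)=e^{-Ct}$ if $d\ge2$ and $\gamma(t)=1$ if $d=1$.
\end{proposition}

It is proved at the end of this section. The quantity $V$ is an average in time. To return to fixed times we use the mollification
$$\bar\rho^{\,\delta}(t,x)=\iint\zeta(\tau)K(z)\,\bar\rho(t+\delta\tau,x-\delta z)\,d\tau\,dz .$$

\begin{lemma}\label{lem:fix}
For $0\le t\le T-\delta$ we have $\delta\|\nabla\bar\rho^{\,\delta}(t)\|_1\le CV(t)$. If $\rho=\rho_\eps$, then also
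\begin{equation}\label{fix}
\big\|f_\eps(t+\delta)-F[\bar\rho^{\,\delta}(t),E_\eps(t+\delta)]\big\|_1\le C_T\big(V(t)+\delta+\sqrt\eps/\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\bar\rho^{\,\delta}(t)$. Since $\int\nabla K=0$,
$$\delta\nabla u(x)=\iiint\zeta(\tau_1)\zeta(\tau_2)\nabla K(z)\,(\bar\rho_2-\rho_1)\,d\tau_1\,d\tau_2\,dz,$$
and \eqref{K} gives the first claim. We now apply Proposition \ref{prop:ap} (ii) between the times $t_1$ and $t+\delta$. By \eqref{mono}, the left side of \eqref{fix} is at most
$$\|G_\eps(t_1)\|_1+\|\rho_\eps(t_1)-u\|_1+C\delta+CV(t).$$
Integrate against $\zeta(\tau_1)\,d\tau_1$. The first term contributes at most $C_T\sqrt\eps/\delta$ by Proposition \ref{prop:ap} (i), and the second at most $V(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\rho=\bar\rho=\rho_\eps$. By Proposition \ref{prop:ap} (iii),
$$Y(0)\le2m(\delta)+\delta+\av{|\rho^{in}(x)-\rho^{in}(y)|+|N(x)-N(y)|}_0 .$$
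The right side does not depend on $\eps$ and tends to $0$ with $\delta$. Lemma \ref{lem:app}, \eqref{osg} and \eqref{fix} therefore give
\begin{equation}\label{cpt}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \sup_{\delta\le t\le T}\big\|f_\eps(t)-F[\rho_\eps^\delta(t-\delta),E_\eps(t)]\big\|_1=0 .
\end{equation}
We integrate in $k$ and use $\|\rho_\eps(t)-\rho_\eps(\delta)\|_1\le2m(\delta)$ for $t\le\delta$. This yields
\begin{equation}\label{cpt2}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \sup_{0\le t\le T}\big\|\rho_\eps(t)-\rho_\eps^\delta((t-\delta)_+)\big\|_1=0 .
\end{equation}
For fixed $\delta$, the functions $\rho_\eps^\delta$ are bounded and Lipschitz in $(t,x)$, uniformly in $\eps$. So along any sequence $\eps\to0$ the densities $\rho_\eps$ form a totally bounded subset of $C([0,T];L^1)$.

A diagonal argument gives a subsequence converging to some $\rho$ for every $T$. As the densities are bounded, they converge in $C([0,T];L^p)$, and so $E_\eps\to\mathcal E[\rho]$ in $C([0,T];W^{1,p})$. The convergence of $f_\eps$ follows from \eqref{cpt}, \eqref{cpt2}, the Lipschitz continuity of $F$ and the bound $0\le f_\eps\le1$.

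It remains to check \eqref{ent}. Fix $r$, $\varphi$ and $\eta>0$, and average the inequality \eqref{app} for $\rho_\eps$ over the constants $r'\in(r-\eta,r+\eta)$. The right side tends to $0$ with $\eps$. The left side converges, because $\nabla E_\eps$ converges in $L^1$ and $\sgn(\rho_\eps-r')\to\sgn(\rho-r')$ in measure with respect to $(t,x,r')$. Finally let $\eta\to0$. The average of $\sgn(\rho-r')$ tends to $\sgn(\rho-r)$ at every point, including those where $\rho=r$. Dominated convergence gives \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dbl}]
\emph{Step 1: doubling of variables.} We use the test function
$$\varphi(t_1,x,t_2,y)=K_\delta(x-y)\int_0^t\zeta_\delta(t_1-s)\zeta_\delta(t_2-s)\,ds .$$
It satisfies $\nabla_y\varphi=-\nabla_x\varphi$ and
$$(\partial_{t_1}+\partial_{t_2})\varphi=K_\delta(x-y)\big[\zeta_\delta(t_1)\zeta_\delta(t_2)-\zeta_\delta(t_1-t)\zeta_\delta(t_2-t)\big].$$
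Write \eqref{app} for $\rho$ with $r=\bar\rho_2+\xi$ and integrate in $(t_2,y)$. Write it for $\bar\rho$ with $r=\rho_1-\xi$ and integrate in $(t_1,x)$. Add the two inequalities and average over $\xi\in(0,\delta)$.

The shift $\xi$ serves to control the term $\beta$. Indeed,
$$\frac1\delta\int_0^\delta\beta(t_1,x,\bar\rho_2+\xi)\,d\xi\le\frac1\delta\int_\R\beta(t_1,x,r)\,dr .$$
We also have $\iint\varphi\,dt_2\,dy\le1$ and $\iint|\nabla_{t_1,x}\varphi|\,dt_2\,dy\le C/\delta$, and similarly in the other variables. So the error terms add up to at most $C(a+\bar a)/\delta$. With $U=\rho_1-\bar\rho_2-\xi$, we obtain
\begin{equation}\label{step1}
\av{|U|}_t\le\av{|U|}_0+C\,\frac{a+\bar a}\delta+\int_0^t\Big[\Pi(s)+\Big\langle\frac{|\nabla K|}{\delta K}\,|I|+|I'|\Big\rangle_s\Big]ds,
\end{equation}
where, $\bar b$ being associated with $\bar E$,
\begin{align*}
I&=q(\rho_1,\bar\rho_2+\xi,\bar E_1)-q(\bar\rho_2,\rho_1-\xi,\bar E_2),\\
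I'&=b(t_1,x,\bar\rho_2+\xi)-\bar b(t_2,y,\rho_1-\xi).
\end{align*}

\emph{Step 2: pointwise bounds.} We have
$$I=|U|\int_0^1\big[\partial_rj(\bar\rho_2+\xi+\theta U,\bar E_1)-\partial_rj(\bar\rho_2+\theta U,\bar E_2)\big]d\theta .$$
Since $j\in W^{2,\infty}$, it follows that
\begin{align*}
|I|&\le C|U|\big(\delta+|\bar E_1-\bar E_2|\big),\\
|I'|&\le C|\nabla E_1-\nabla\bar E_2|+C|\nabla\bar E_2|\big(|U|+\delta+|E_1-\bar E_2|\big).
\end{align*}
Using \eqref{K}, we deduce
\begin{equation}\label{step2}
\frac{|\nabla K|}{\delta K}\,|I|+|I'|\le CZ\big(|U|+\delta+|E_1-\bar E_2|\big)+C|\nabla E_1-\nabla\bar E_2|,
\end{equation}
where
$$Z=1+|\nabla\bar E_2|+\frac{|\bar E_1-\bar E_2|}{\delta(1+|z|)} .$$

\emph{Step 3: averages.} Since $|t_1-t_2|\le\delta$, \eqref{Ebd} shows that $\|Z\|_*\le C$ as a function of $x$, uniformly in the other variables. Hence $\|Z\|_*\le C$ for the measure defining $\av{\cdot}_s$ as well.

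For fixed $t_1,t_2,z$, we have the following identity between functions of $x$:
$$E_1-\bar E_2=E^{ext}_1-E^{ext}_2+\lambda\nabla\Delta^{-1}\big[\rho_1-\bar\rho_2-N(x)+N(y)\big].$$
The difference $E_1^{ext}-E_2^{ext}$ is at most $C\delta(1+|z|)$ in $W^{1,\infty}$, and the function in brackets is bounded. The boundedness of $\nabla\Delta^{-1}$ on $L^1$, Lemma \ref{lem:field} (ii) and Jensen's inequality give
$$\av{|E_1-\bar E_2|}_s\le CY(s),\qquad\av{|\nabla E_1-\nabla\bar E_2|}_s\le C\omega(Y(s)).$$
The factor multiplying $Z$ in \eqref{step2} is therefore bounded and has average at most $CY(s)$. By Lemma \ref{lem:field} (i), the right side of \eqref{step2} has average at most $C\omega(Y(s))$. Since $\av{|U|}_s$ and $V(s)$ differ by at most $\delta$, \eqref{dbl} follows from \eqref{step1}.

\emph{Step 4: Osgood's lemma.} If $\Pi\le C_1\omega(Y)$, then $Y(t)\le Y_*+C\int_0^t\omega(Y)$, where $Y_*$ is the first term on the right of \eqref{dbl}. For $d=1$, \eqref{osg} is Gronwall's lemma. For $d\ge2$, note that $Y\le M:=2+2\|N\|_\infty$, and put
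$$W(t)=\min\Big(M,\ Y_*+C\int_0^t\omega(Y)\,ds\Big)\ge Y(t).$$
Then $W'\le C\omega(W)\le CW\log(4M/W)$. So $e^{Ct}\log(4M/W)$ is nondecreasing, and $W(t)\le4M\,Y_*^{\exp(-Ct)}$. This is \eqref{osg}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

In this section constants may also depend on $A$, on $T$, and on the norms of $N$ and $f^{in}$ appearing in Theorem \ref{thm:2}. We have to estimate $\Pi$ for two different solutions.

For this we use the trace inequality of Meyers and Ziemer \cite{MZ}: if a nonnegative measure $\mu$ on $\R^d$ gives mass at most $A\ell^{d-1}$ to every ball of radius $\ell$, then $\int|\psi|\,d\mu\le C_dA\|\nabla\psi\|_1$ for all $\psi\in C^1_c(\R^d)$. By a partition of unity, \eqref{morrey} implies
\begin{equation}\label{trace}
\int_{\T^d}|\psi|\,d|\nabla\bar\rho(t)|\le C\|\psi\|_{W^{1,1}(\T^d)}\qquad\text{for all }\psi\in C^1(\T^d).
\end{equation}

\begin{lemma}\label{lem:Pi}
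Let $\bar\rho$ be an entropy solution satisfying \eqref{morrey}. Then
\begin{equation}\label{lip}
\|\bar\rho(t)-\bar\rho(s,\cdot-h)\|_1\le C(|t-s|+|h|).
\end{equation}
Moreover $\Pi\le C\omega(Y)$ for every approximate solution $\rho$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) Let $\rho$ be another entropy solution. As $\delta\to0$ we have $Y(0)\to0$ and $V(t)\to\|\rho(t)-\bar\rho(t)\|_1$ for $t<T$. So \eqref{osg} with $a=\bar a=0$ gives $\rho=\bar\rho$.

Now take $\rho=\rho_\eps$ and $\delta=\eps^{1/4}$. For $t\le\min(\delta,T)$, Proposition \ref{prop:ap} (iii) and \eqref{lip} give
$$\|\rho_\eps(t)-\bar\rho(t)\|_1\le C\delta,\qquad\|f_\eps(t)-F[\bar\rho(t),E_\eps(t)]\|_1\le C\delta+e^{-\sigma_1t/\eps}.$$
Suppose $\delta\le T$. Since $N\in BV$, the first of these bounds and \eqref{lip} imply $Y(0)\le C\delta$. As $\sqrt\eps/\delta=\delta$, \eqref{osg} yields $V(t)\le C\delta^{\gamma(t)}$. By \eqref{lip}, $\|\bar\rho^{\,\delta}(t-\delta)-\bar\rho(t)\|_1\le C\delta$. Since $\gamma$ is nonincreasing, \eqref{fix} shows that for $\delta\le t\le T$,
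$$\|\rho_\eps(t)-\bar\rho(t)\|_1\le\|f_\eps(t)-F[\bar\rho(t),E_\eps(t)]\|_1\le C\delta^{\gamma(t)} .$$
In both ranges of $t$ we may replace $E_\eps$ by $\bar E$, because $F$ is Lipschitz and $\|E_\eps(t)-\bar E(t)\|_1\le C\|\rho_\eps(t)-\bar\rho(t)\|_1$. This proves (i).

(ii) Let $d=1$ and let $\rho$ be a limit given by Theorem \ref{thm:1}. By Proposition \ref{prop:ap} (iii), $\|\rho(t)-\rho^{in}\|_1\le Ct$. For the pair $(\rho,\rho)$ we thus have $\Pi=0$ and, since $\rho^{in}$ and $N$ belong to $BV$, $Y(0)\le C\delta$. Now \eqref{osg} gives $V\le C\delta$, and Lemma \ref{lem:fix} gives $\|\partial_x\rho^\delta(t)\|_1\le C$. Letting $\delta\to0$, we see that $\rho(t)$ is bounded in $BV$ on every bounded time interval. In dimension one this is \eqref{morrey}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Pi}]
By \eqref{morrey} and \eqref{Ebd}, $\bar\rho(t)$ and $j(\bar\rho,\bar E)(t)$ are bounded in $BV$. Together with $\partial_t\bar\rho=-\dv j(\bar\rho,\bar E)$, this gives \eqref{lip}.

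Fix $t_1,t_2,\xi,x$. The map $r\mapsto q(\rho_1,r,E_1)-q(\rho_1,r,\bar E_1)$ is Lipschitz with constant $C|E_1-\bar E_1|$. So the bracket in the definition of $\Pi$, viewed as a function $P(y)$, is of bounded variation, and
$$|\nabla_yP|\le C|E_1-\bar E_1|\,|\nabla\bar\rho(t_2)|\quad\text{as measures}.$$
We integrate by parts in $y$, as in \cite{CdC}, and then apply \eqref{trace} and Lemma \ref{lem:field} (ii):
\begin{align*}
\Big|\iint\nabla K_\delta(x-y)\cdot P\,dy\,dx\Big|
&\le C\int K_\delta*|E(t_1)-\bar E(t_1)|\ d|\nabla\bar\rho(t_2)|\\
&\le C\|E(t_1)-\bar E(t_1)\|_{W^{1,1}}\\
&\le C\omega\big(\|\rho(t_1)-\bar\rho(t_1)\|_1\big).
\end{align*}
Averaging over $\tau_1,\tau_2,\xi$ and using Jensen's inequality, we get $\Pi(t)\le C\omega\big(\av{|\rho_1-\bar\rho_1|}_t\big)$. By \eqref{lip} and \eqref{K}, $\av{|\rho_1-\bar\rho_1|}_t\le V(t)+C\delta\le CY(t)$, and the lemma is proved.
\end{proof}

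\end{document}
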